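# Sketches with Gaussian behavior on every least-squares problem

Claude

*Autonomous unpublished manuscript*

## Abstract

Dereziński, Liao, Dobriban and Mahoney showed that when quadratic forms in the rows of a sketch concentrate, the sketched inverse covariance has nearly the same mean as under a Gaussian sketch. We show that this agreement extends to every constrained or penalized least-squares problem, convex or not, and we determine exactly when it does. Consider a sketch with i.i.d. rows whose size $m$ is proportional to the dimension $d$. It reproduces the Gaussian optimal value of every such problem, with an exponential lower tail, if and only if its squared one-dimensional marginals are uniformly integrable and its quadratic forms obey a weak law of large numbers. Given the first condition, the second is equivalent to vanishing inversion bias. This extends the universality law of Oymak and Tropp from independent entries to LESS embeddings, all isotropic log-concave distributions, and tensor-product measurements. We also treat general loss functions, and sketch sizes $m\gg d$ with error $o(\sqrt{d/m})$. The main tool is a regularity theorem: if the quadratic forms of a random vector concentrate, then its non-Gaussian behavior is confined to $e^{o(d)}$ low-dimensional subspaces.

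## 1 Introduction

Gaussian sketches are the ones we understand best. Their inversion bias is a known scalar, and comparison inequalities give sharp error formulas and phase transitions for many optimization problems. The sketches used in computation, and the designs that arise in statistics, usually have dependent entries. Guarantees for them typically lose constant factors, although experiments often agree closely with the Gaussian predictions [DT09, EW26].

For the inverse covariance matrix, [DLDM21] explained this agreement through a variance bound on quadratic forms, the Restricted Bai–Silverstein condition. They designed the sparse LESS embeddings to satisfy it. Their analysis relies on rank-one updates of a matrix inverse, which are unavailable once the problem has constraints. In this paper, we show that the condition nevertheless governs all least-squares problems.

### 1.1 Overview

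Let $A$ be an $n\times d$ data matrix of rank $d$, and let $S$ be an $m\times n$ sketching matrix with i.i.d. rows. Put $U=A(A^\top A)^{-1/2}$ and $X=SU$. The rows of $X$ are independent copies of $x^\top/\sqrt m$ for a random vector $x\in\mathbb R^d$. We assume that the sketched covariance is unbiased, so that $x$ is *isotropic*: $\mathbb E xx^\top=I$. Taking $A=I$ includes every isotropic random design.

After the substitution $v=(A^\top A)^{1/2}\theta$, minimizing $\|SA\theta\|^2$ with a constraint and a penalty becomes
$$
Z_x(T,\varphi)=\inf_{v\in T}\big\{\|Xv\|^2+\varphi(v)\big\}.\tag{1}
$$
A *problem* consists of a nonempty subset $T$ of the unit ball $\mathbb B$ and a function $\varphi:T\to\mathbb R$ that is bounded below. Nothing else is assumed about either. Examples include:

- Sketched regression with any penalty and any bounded feasible set, such as the Lasso, best subset selection and binary least squares. The response is a column of $A$.
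- The restricted singular value $\inf_{v\in T}\|Xv\|$, which determines whether a set survives dimension reduction and whether a structured signal can be recovered.
- Quadratic forms in the inverse covariance, since $u^\top(X^\top X)^{-1}u=-\min_v\{\|Xv\|^2-2\langle u,v\rangle\}$.

The last example shows that Gaussian behavior in (1) forces small inversion bias. We study the opposite direction:

> Which sketches behave like a Gaussian sketch on every problem, and does small inversion bias already imply this?

**The universality class.** For $m\asymp d$, Theorem 3 gives two conditions that together are necessary and sufficient. One is uniform integrability of $\langle x,v\rangle^2$. The other is a weak form of the Bai–Silverstein condition. Under the first, the second is equivalent to vanishing inversion bias.

**Larger sketches and other losses.** When $m\gg d$, a Gaussian sketch perturbs the objective by order $\sqrt{d/m}$. Theorem 6 proves universality at this finer scale. Theorem 7 treats general losses. It shows that empirical risk minimization over an arbitrary set is universal exactly when each feasible point, taken alone, has an asymptotically Gaussian projection.

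**A regularity theorem.** For independent coordinates, the non-Gaussian directions are those with large entries. Theorem 8 provides a replacement for this description when there is no preferred basis.

### 1.2 Related work

**Inversion bias and sketching.** Following [DLDM21], Gaussian-type guarantees for LESS embeddings were obtained for Newton's method [DLPM21] and for regression [Der23]. Bias corrections for row sampling appear in [NLLM25, NGDL26]. The sharp formulas in these works concern matrix inverses and projections. They come with explicit rates, which our results do not improve.

**Universality in optimization.** The closest result is that of Oymak and Tropp [OT18]. They established Gaussian behavior of restricted singular values over general sets, for independent symmetric entries with more than four bounded moments. See also [KM11, HS23] for independent entries and [LS24] for independent blocks. Dependent coordinates were treated in [ASH19, GAH24], under concentration assumptions close to our Condition 2. Those works require convex regularizers with additional separability or smoothness. Hu and Lu [HL23] treated random features. Montanari and Saeed [MS22] allow non-convex objectives, assuming that projections are sub-gaussian and asymptotically normal throughout a convex set containing the feasible set. We use their polynomial approximation argument in Lemma 14. To our knowledge, no earlier result covers arbitrary feasible sets for general dependent rows, or identifies the universality class.

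**Random matrix theory.** Weak concentration of quadratic forms implies the Marchenko–Pastur law [BZ08]. Yaskov [Yas16] proved that it is necessary if the law is required for all projections of $x$, and Appendix D is an analogue of that converse. Stronger concentration assumptions give the limits of the extreme eigenvalues [CT18], local laws [FMPW26, MM26], and Tracy–Widom fluctuations [CL26]. For general $T$, the value (1) is not a function of the spectrum or of finitely many resolvent entries.

## 2 Gaussian equivalence and inversion bias

All statements concern sequences indexed by $d\to\infty$. The size $m$, the law of $x$ and the problem may depend on $d$, while $n$ is unrestricted. We write $g$ for a standard Gaussian vector in $\mathbb R^d$.

**Definition 1 (Gaussian equivalence).** A sketch is *Gaussian-equivalent* if the following hold uniformly over all problems $(T,\varphi)$:

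- (G1) $\ \mathbb E|Z_x-\mathbb EZ_g|\to0$.
- (G2) For every $\epsilon>0$ there is $c>0$ such that $\Pr(Z_x\le \mathbb EZ_g-\epsilon)\le e^{-cm}$ for all large $d$.

When $T$ is a single point, (G2) is the lower half of the Johnson–Lindenstrauss property.

The next definition asks for $(o(1),o(1))$-unbiasedness, in the sense of [DLDM21], on subspaces of the column span of $A$.

**Definition 2 (Vanishing inversion bias).** A sketch has *vanishing inversion bias* if there are $C<\infty$ and $\epsilon_d\to0$ with the following property. For every $d\times k$ matrix $O$ with orthonormal columns and $k\le m/2$, there is an event $\mathcal E$ of probability at least $1-\epsilon_d$ on which
$$
Q=\Big(\tfrac m{m-k}\,O^\top X^\top XO\Big)^{-1}
$$
exists and satisfies $\|Q\|\le C$, and for which $\|\mathbb E[Q\mid\mathcal E]-I\|\le\epsilon_d$.

## 3 Main results: Two conditions characterize Gaussian equivalence

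Both conditions involve a single row of the sketch.

**Condition 1 (Uniform integrability).**
$$
\lim_{L\to\infty}\ \limsup_{d\to\infty}\ \sup_{v\in\mathbb B}\ \mathbb E\big(\langle x,v\rangle^2-L\big)_+=0.
$$

**Condition 2 (Weak Bai–Silverstein).** With the supremum taken over symmetric matrices,
$$
\Delta:=\frac1d\sup_{\|B\|\le1}\mathbb E\big|x^\top Bx-\operatorname{tr}B\big|\longrightarrow0.
$$

**Theorem 3 (Characterization).** *Let $x$ be isotropic and $m\asymp d$. The following are equivalent.*

1. *The sketch is Gaussian-equivalent.*
2. *Conditions 1 and 2 hold.*
3. *Condition 1 holds and the sketch has vanishing inversion bias.*

In our coordinates, the Restricted Bai–Silverstein condition of [DLDM21] reads $\operatorname{Var}(x^\top Bx)\le\alpha\operatorname{tr}B^2$ for all positive semi-definite $B$. It gives $\Delta\le\sqrt{2\alpha/d}$ and $\mathbb E\langle x,v\rangle^4\le\alpha+1$ on $\mathbb B$. Thus $\alpha=O(1)$ alone implies Gaussian equivalence, and Condition 2 needs only $\alpha=o(d)$.

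**Proposition 4 (Examples).** *Conditions 1 and 2 hold for:*

- *(a) LESS embeddings and dense i.i.d. sub-gaussian sketches, for every $A$;*
- *(b) every centered isotropic log-concave vector $x$;*
- *(c) $x=a_1\otimes\cdots\otimes a_k$, where $k$ is fixed and the $a_j$ are independent Gaussian or Rademacher vectors whose dimensions tend to infinity;*
- *(d) i.i.d. coordinates from any fixed law with mean zero and variance one.*

*In cases (a)–(c), each moment of $\langle x,v\rangle$ is bounded uniformly in $d$ and $v\in\mathbb B$.*

**Remark 5 (Sparsity).** A LESS embedding has at most $d$ non-zeros per row, and this order is necessary for Gaussian equivalence. Indeed, if $A=I_d$ and a row has $o(d)$ non-zeros on average, then some coordinate is non-zero with probability $o(1)$, which violates Condition 1.

However, our proof of (G1) and (G2) uses Condition 1 only for $v\in T$. Consider an oblivious sketch with i.i.d. sparse sign entries and $s$ expected non-zeros per column. It satisfies
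$$
\operatorname{Var}(x^\top Bx)\le(2+m/s)\|B\|_F^2,\qquad \mathbb E\langle x,v\rangle^4\le3+(m/s)\|Uv\|_4^4\quad(v\in\mathbb B).
$$
So if $s\to\infty$, at any rate, then (G1) and (G2) hold for all problems with $\|Uv\|_4^4=O(s/m)$ on $T$.

For $m\gg d$ an error of $o(1)$ says little, because the whole effect of a Gaussian sketch is $O(\sqrt{d/m})$. The next theorem identifies that effect to leading order.

**Theorem 6 (Large sketches).** *Let $m/d\to\infty$. Suppose that $x$ is isotropic, satisfies Condition 2, and has $\sup_{v\in\mathbb B}\mathbb E|\langle x,v\rangle|^{4+\eta}=O(1)$ for some fixed $\eta>0$. Then, uniformly over all problems,*
$$
\mathbb E|Z_x-\mathbb EZ_g|=o\big(\sqrt{d/m}\big).
$$

We turn to other losses. Fix $r$, and let $\mathbb B^r$ be the set of $d\times r$ matrices with columns in $\mathbb B$. For $\Theta\subset\mathbb B^r$ and $\varphi:\Theta\to\mathbb R$ bounded below, define
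$$
Z^\ell_x(\Theta,\varphi)=\inf_{V\in\Theta}\Big\{\frac1m\sum_{i=1}^m\ell(V^\top x_i)+\varphi(V)\Big\}.
$$
Call $\ell:\mathbb R^r\to[0,\infty)$ *admissible* if $\ell(a)=O(1+\|a\|^2)$ and $\ell\wedge L$ is Lipschitz for every $L$. The loss need not be convex. Some columns of $V$ may be held fixed to generate labels.

**Theorem 7 (General losses).** *Let $m\asymp d$, let $x$ be isotropic and satisfy Condition 2, and let $\Theta\subset\mathbb B^r$ be any nonempty set. The following are equivalent.*

1. *For every $a\in\mathbb R^r$, $\ \sup_{V\in\Theta}\big|\mathbb Ee^{\mathrm i\langle Va,x\rangle}-e^{-\|Va\|^2/2}\big|\to0$.*
2. *For every admissible $\ell$, $\ \sup_\varphi\mathbb E|Z_x^\ell-\mathbb EZ_g^\ell|\to0$.*

For the square loss, Theorem 3 shows that not even the first assumption is needed.

## 4 Our techniques: A regularity theorem for non-Gaussian directions

By Sudakov's theorem [Sud78], most projections of $x$ are nearly Gaussian. This is not enough for (1). The set $T$ may consist entirely of exceptional directions. Moreover, replacing a row by a Gaussian one requires control of the joint law of several projections, and a sum of typical directions need not be typical.

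The following theorem resolves both difficulties. Write $\chi_x(w)=\mathbb Ee^{\mathrm i\langle w,x\rangle}$, and let $P_E$ and $P_E^\perp$ be the projections onto a subspace $E$ and its orthogonal complement.

**Theorem 8 (Regularity).** *Let $x$ be isotropic and satisfy Condition 2, and fix $r$. There is a symmetric convex set $K\subset\mathbb B$, containing a $1-o(1)$ fraction of the unit sphere, with the following properties.*

*(a) For every fixed $b$, uniformly over $\|w\|\le b$ and $u\in bK$ with $u\perp w$,*
$$
\chi_x(w+u)=\chi_x(w)\,e^{-\|u\|^2/2}+o(1).
$$

*(b) The set $\mathbb B^r$ can be partitioned into $e^{o(d)}$ cells. Each cell has a subspace $E$ of dimension $o(d)$ such that, for all $V,V'$ in the cell, the columns of $P_E^\perp V$ lie in $K$ and $\|P_E(V-V')\|_F\le1/d$.*

On one cell, $x$ therefore acts like a single non-Gaussian variable plus an independent Gaussian vector. For the square loss, rotation invariance of the Gaussian part makes the law of that variable irrelevant. There are few enough cells that concentration handles all of them at once. This partition takes the place of the dissection by large coordinates in [OT18].

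## 5 The Stein residuals have small entropy

Define the *Stein residual* $R:\mathbb R^d\to\mathbb C^d$ by
$$
R(w)=\mathbb E\big[(x-\mathrm iw)e^{\mathrm i\langle w,x\rangle}\big].
$$
It vanishes identically exactly when $x$ is standard Gaussian. The set $K$ will consist of vectors that are nearly orthogonal to all residuals, so we need to know that there are few essentially different residuals.

**Lemma 9 (Entropy bound).** *Let $x$ be isotropic and satisfy Condition 2. For fixed $L,\delta>0$, every $\delta$-separated subset of $\{R(w):\|w\|\le L\}$ has $e^{o(d)}$ elements.*

Condition 2 makes the Jacobian of $R$ small in Frobenius norm, so $R$ is nearly constant on a wide Gaussian cloud around $w$. Averaging over that cloud multiplies $R(w)$ by a known scalar. Hence $R(w)$ can be recovered from a very noisy observation of $w$, and such an observation distinguishes only $e^{o(d)}$ possibilities.

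The counting step follows the Gaussian shift proof of the dual Sudakov inequality [LT91], which Latała [Lat06] adapted to multilinear forms. The idea that a low-complexity gradient yields a small mixture of simple models appears in [Eld18].

## 6 Conclusions

Among sketches with i.i.d. rows and uniformly integrable marginals, vanishing inversion bias is equivalent to Gaussian behavior on all least-squares problems. We record two consequences.

The first is Gordon's escape theorem with its sharp constant. Let $\omega(T)=\mathbb E\sup_{v\in T}\langle g,v\rangle$.

**Corollary 10 (Phase transitions).** *Assume Conditions 1 and 2 and $m\asymp d$, and fix $\epsilon>0$. For every subset $T$ of the unit sphere, with probability $1-e^{-\Omega(m)}$,*
$$
\inf_{v\in T}\|Xv\|^2\ge\big(1-\omega(T)/\sqrt m\big)_+^2-\epsilon.
$$
*If $T$ is the intersection of the sphere with a closed convex cone and $\omega(T)^2\ge(1+\epsilon)m$, then the infimum tends to zero in probability.*

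Applied to descent cones, this shows that convex recovery from log-concave or tensor-product measurements succeeds as soon as $m\ge(1+\epsilon)\omega(T)^2$, which is the Gaussian threshold. Below the threshold we conclude that the restricted singular value tends to zero, not that it equals zero.

The second consequence concerns the solutions themselves.

**Corollary 11 (Estimators and their bias).** *Assume Conditions 1 and 2 and $m\asymp d$. Let $T$ be compact and convex, and let $\varphi(v)-\lambda\|v\|^2$ be convex and lower semicontinuous for a fixed $\lambda>0$. Let $\hat v_x$ be the minimizer in (1). Then, uniformly over 1-Lipschitz functions $f$,*
$$
\mathbb E|f(\hat v_x)-\mathbb Ef(\hat v_g)|\to0.
$$
*In particular, $\|\mathbb E\hat v_x-\mathbb E\hat v_g\|\to0$.*

Thus distributed averaging of constrained estimators has asymptotically the same limit under LESS as under Gaussian sketches.

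The restriction to minimization is necessary. For Rademacher rows and $T=\{\pm d^{-1/2}\}^d$, we have $\sup_T\|Xv\|^2\ge d/m$. The Gaussian value is at most $(1+\sqrt{2d/(\pi m)})^2+o(1)$, which is smaller when $d/m$ is large. Our arguments are asymptotic, and sharp convergence rates remain open.

## A Preliminaries

**Notation.** We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the Euclidean or operator norm, the Frobenius norm and the nuclear norm. The matrix $G$ has $m$ i.i.d. rows distributed as $g^\top/\sqrt m$. When the loss $\ell$ is understood, $Z^L$ denotes the value for the loss $\ell\wedge L$. We often omit $\varphi$.

The graph of $\varphi$ is separable, so each infimum may be taken over a fixed countable set. Values are then measurable, and approximate minimizers can be selected measurably. To prove an estimate uniformly over problems or cells, it suffices to prove it along an arbitrary sequence of them.

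We use the following consequence of tightness and uniqueness of characteristic functions.

**(F)** Suppose that $Y_d,Y_d'\in\mathbb R^k$ have bounded second moments, with $k$ fixed, and that the difference of their characteristic functions tends to zero pointwise. Then $\mathbb Ef(Y_d)-\mathbb Ef(Y_d')\to0$ for every bounded continuous $f$.

### A.1 Truncation and splitting

**Lemma 12 (Truncation).** *For any isotropic $x$, admissible $\ell$ and $L>0$, we have $Z^L_x\le Z^\ell_x$ and*
$$
\mathbb E[Z_x^\ell-Z_x^L]\le\sup_{V\in\Theta}\mathbb E\big(\ell(V^\top x)-L\big)_+.
$$

*Proof.* Truncate the losses one row at a time. At step $i$, write $m$ times the objective as $h(V)+\ell_i(V)$, where $\ell_i(V)=\ell(V^\top x_i)$ and $h$ is independent of $x_i$. We have
$$
\inf(h+\ell_i\wedge L)=\min\{\inf(h+\ell_i),\ \inf h+L\}.
$$
If $V^\circ$ minimizes $h$ up to $\epsilon$, the step therefore lowers the infimum by at most $(\ell_i(V^\circ)-L)_++\epsilon$. Choose $V^\circ$ independently of $x_i$, take expectations, sum over $i$, and let $\epsilon\to0$. ∎

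**Lemma 13 (Splitting).** *If $\Theta$ is the union of nonempty sets $\Theta_1,\dots,\Theta_N$, then*
$$
\mathbb E\Big|Z_x^L(\Theta)-\min_j\mathbb EZ_x^L(\Theta_j)\Big|\le L\sqrt{\frac{\log(2N)}{2m}}.
$$

*Proof.* Changing one row changes each $Z_x^L(\Theta_j)$ by at most $L/m$. By the bounded differences inequality, each is sub-gaussian about its mean with variance proxy $L^2/(4m)$. The right side bounds the expected maximum of the $N$ absolute deviations. ∎

### A.2 Row replacement

**Lemma 14 (Replacement).** *Let $d=O(m)$, let $\ell:\mathbb R^r\to[0,L]$ be a fixed Lipschitz function, and let $x,y$ be isotropic. Suppose that for every fixed $k$ and $a_1,\dots,a_k\in\mathbb R^r$,*
$$
\sup_{V_1,\dots,V_k\in\Theta}\Big|\chi_x\Big(\sum_jV_ja_j\Big)-\chi_y\Big(\sum_jV_ja_j\Big)\Big|\to0.
$$
*Then $\mathbb EZ_x^\ell(\Theta,\varphi)-\mathbb EZ_y^\ell(\Theta,\varphi)\to0$ uniformly in $\varphi$.*

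*Proof.* Fix $\epsilon\in(0,1)$. Partition $\Theta$ into at most $e^{Dm}$ parts, with $D=D(\epsilon)\ge1$, so that corresponding columns differ by at most $\epsilon$ within each part. From each part keep one point that minimizes $\varphi$ on that part up to $\epsilon$. Symmetrization and contraction [LT91] give
$$
\mathbb E\sup_{w\in\mathbb B}\frac1m\sum_i|\langle x_i,w\rangle|\le1+2\sqrt{d/m},
$$
and the same holds for $y$. Restricting to the kept points thus changes both expected values by $O(\epsilon)$.

Set $\beta=D/\epsilon$. On the finite set, the minimum is within $\epsilon$ of
$$
F=-\frac1{\beta m}\log\sum_V\exp\Big(-\beta\sum_i\ell(V^\top x_i)-\beta m\varphi(V)\Big).
$$
Replace the rows by independent copies of $y$, one at a time. One replacement changes $\mathbb EF$ by
$$
\frac1{\beta m}\,\mathbb E\Big[\log\int e^{-\beta\ell(V^\top x)}\,d\pi(V)-\log\int e^{-\beta\ell(V^\top y)}\,d\pi(V)\Big].
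$$
Here $\pi$ is the Gibbs measure formed by the other rows, so it is independent of $x$ and $y$.

Both integrals lie in $[e^{-\beta L},1]$. On that interval, approximate the logarithm within $\epsilon$ by a polynomial that does not depend on $d$. The $k$th power of the first integral is an average, over $V_1,\dots,V_k$, of a fixed bounded continuous function of $(V_1^\top x,\dots,V_k^\top x)$. By the hypothesis and (F), its expectation agrees with the one for $y$ up to $o(1)$, uniformly in $\pi$. The $m$ replacements therefore change $\mathbb EF$ by at most $2\epsilon+o(1)$. Let $\epsilon\to0$. ∎

## B Regularity of non-Gaussian directions

Write $\chi=\chi_x$. The coordinates of $x$ are orthonormal in $L^2$, so Bessel's inequality gives
$$
\|\mathbb E[xf(x)]\|\le\|f(x)\|_{L^2}\tag{2}
$$
for complex-valued $f$. In particular, $\|R(w)\|\le1+\|w\|$.

### B.1 Proof of Lemma 9

**Step 1: the Jacobian is small.** For real $f$ with $|f|\le1$, let $M_f=\mathbb E[f(x)(xx^\top-I)]$. This matrix is symmetric and $\|M_f\|\le2$. Hence
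$$
\|M_f\|_F^2=\mathbb E\big[f(x)(x^\top M_fx-\operatorname{tr}M_f)\big]\le2\Delta d.
$$
For complex $f$ with $|f|\le1$, it follows that $\|M_f\|_F^2\le4\Delta d$.

Since $x$ has second moments, $R$ is continuously differentiable. With $f(x)=e^{\mathrm i\langle w,x\rangle}$, its Jacobian is
$$
\nabla R(w)=\mathrm iM_f+w\,\mathbb E[x^\top f(x)].
$$
By (2), $\|\nabla R(w)\|_F\le2\sqrt{\Delta d}+\|w\|$ for every $w\in\mathbb R^d$.

**Step 2: recovery from a noisy observation.** Fix $\sigma>0$ and put $t=\sigma/\sqrt d$. For $\|w\|\le L$, the Gaussian Poincaré inequality, applied to each coordinate, gives
$$
\mathbb E\|R(w+tg)-\mathbb ER(w+tg)\|^2\le\frac{\sigma^2}d\big(8\Delta d+2L^2+2\sigma^2\big)\to0.\tag{3}
$$
To compute the mean, let $h(x)=e^{-t^2\|x\|^2/2}$. We have $\mathbb E_ge^{\mathrm it\langle g,x\rangle}=h(x)$ and $\mathbb E_g[ge^{\mathrm it\langle g,x\rangle}]=\mathrm it\,x\,h(x)$. Therefore
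$$
\mathbb ER(w+tg)=\mathbb E\big[\big((1+t^2)x-\mathrm iw\big)e^{\mathrm i\langle w,x\rangle}h(x)\big].
$$
Condition 2 with $B=I$ gives
$$
\mathbb E|h(x)-e^{-\sigma^2/2}|^2\le\mathbb E|h(x)-e^{-\sigma^2/2}|\le\sigma^2\Delta/2.
$$
Using (2) again,
$$
\|\mathbb ER(w+tg)-e^{-\sigma^2/2}R(w)\|\le t^2+(1+L)\sigma\sqrt{\Delta/2}\to0.\tag{4}
$$
Let $\mu_w=\mathcal N(w,t^2I)$ and
$$
D_w=\big\{y\in\mathbb R^d:\|e^{\sigma^2/2}R(y)-R(w)\|<\delta/2\big\}.
$$
By (3) and (4), once $d$ is large we have $\mu_w(D_w)\ge1/2$ for all $\|w\|\le L$.

**Step 3: counting.** Since $\int(d\mu_w/d\mu_0)^2\,d\mu_0=e^{\|w\|^2/t^2}$, the Cauchy–Schwarz inequality gives
$$
\mu_0(D_w)\ge\tfrac14e^{-L^2d/\sigma^2}.
$$
If $R(w_1),\dots,R(w_N)$ are $\delta$-separated, then the sets $D_{w_j}$ are disjoint. So $N\le4e^{L^2d/\sigma^2}$ for all large $d$. As $\sigma$ is arbitrary, $\log N=o(d)$. ∎

### B.2 Proof of Theorem 8

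Fix an integer $j$. By Lemma 9, for all large $d$ the set $R(j\mathbb B)$ contains a $(1/j)$-net whose size $N$ satisfies $\log(2N+1)\le d/j^5$. Let $j=j(d)\to\infty$ so slowly that this remains true and $j^6\le d$.

Let $\mathcal Y\subset\mathbb R^d$ consist of the real and imaginary parts of the net points. Its elements have norm at most $j+1\le2j$. Define
$$
K=\{u\in\mathbb B:\ |\langle u,y\rangle|\le1/j\text{ for all }y\in\mathcal Y\}.
$$
This set is symmetric and convex. By the spherical cap bound, the fraction of the sphere outside $K$ is at most $2\exp(d/j^5-d/(8j^4))\to0$. Moreover,
$$
|u^\top R(w)|\le3/j\qquad\text{for all }u\in K,\ \|w\|\le j.\tag{5}
$$

**Part (a).** We have $\nabla\chi(y)+y\chi(y)=\mathrm iR(y)$. For $u\perp w$, this gives
$$
\frac d{ds}\Big[e^{s^2\|u\|^2/2}\chi(w+su)\Big]=\mathrm i\,e^{s^2\|u\|^2/2}\,u^\top R(w+su).
$$
Integrate over $s\in[0,1]$ and multiply by $e^{-\|u\|^2/2}$. If $u\in bK$, $\|w\|\le b$ and $2b\le j$, then (5) yields
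$$
|\chi(w+u)-\chi(w)e^{-\|u\|^2/2}|\le3b/j.
$$

**Part (b).** We use an energy increment argument, as in weak regularity [FK99]. Given $V\in\mathbb B^r$, start from $E=\{0\}$. While some column $v$ of $V$ and some $y\in\mathcal Y$ satisfy $|\langle P_E^\perp v,y\rangle|>1/j$, replace $E$ by $E+\operatorname{span}(y)$.

Each step increases $\|P_EV\|_F^2$ by at least
$$
\langle P_E^\perp v,y\rangle^2/\|P_E^\perp y\|^2>1/(4j^4).
$$
Since $\|V\|_F^2\le r$, the process stops within $4rj^4$ steps. At that point all columns of $P_E^\perp V$ lie in $K$. The number of possible final subspaces is at most $(|\mathcal Y|+1)^{4rj^4}\le e^{4rd/j}$, and each has dimension at most $4rd^{2/3}$.

For each such $E$, the matrix $P_EV$ lies in a ball of radius $\sqrt r$ and dimension at most $4r^2d^{2/3}$. Partition this ball into $\exp(O(d^{2/3}\log d))$ pieces of diameter at most $1/d$. A cell consists of all $V$ with the same $E$ and the same piece. There are $e^{o(d)}$ cells. ∎

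## C The structural conditions imply Gaussian equivalence

For a cell with subspace $E$, define the *hybrid vector*
$$
\tilde x=P_Ex+P_E^\perp g,
$$
where $g$ is independent of $x$. It is isotropic, and $\chi_{\tilde x}(w)=\chi_x(P_Ew)e^{-\|P_E^\perp w\|^2/2}$.

Fix $a_1,\dots,a_k\in\mathbb R^r$ and put $b=\sum_j\|a_j\|_1$. If $V_1,\dots,V_k$ belong to the cell and $w=\sum_jV_ja_j$, then $\|P_Ew\|\le b$. Since $K$ is symmetric and convex, $P_E^\perp w\in bK$. Theorem 8(a) now gives
$$
\chi_x(w)=\chi_{\tilde x}(w)+o(1),\tag{6}
$$
uniformly over the cells and over $V_1,\dots,V_k$.

### C.1 Proof of Theorem 3: statement 2 implies statement 1

Take $r=1$ and $\ell(a)=a^2$. Let
$$
\tau(L)=\mathbb E(g_1^2-L)_++\limsup_d\sup_{v\in T}\mathbb E(\langle x,v\rangle^2-L)_+.
$$
Condition 1 gives $\tau(L)\to0$ as $L\to\infty$, uniformly over sequences of problems. This is our only use of Condition 1.

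Let $T'$ be a nonempty intersection of $T$ with a cell. For any isotropic $y$,
$$
\mathbb E(\langle y,v\rangle^2-L)_+=\|v\|^2-\mathbb E[\langle y,v\rangle^2\wedge L].
$$
Thus (6) and (F) imply
$$
\sup_{v\in T'}\mathbb E(\langle\tilde x,v\rangle^2-L)_+\le\tau(L)+o(1).\tag{7}
$$

**Step 1: the hybrid has the Gaussian value on a cell.** We claim that
$$
\mathbb EZ_{\tilde x}(T')=\mathbb EZ_g(T')+o(1).\tag{8}
$$
The sketch generated by $\tilde x$ is $XP_E+GP_E^\perp$, with $G$ independent of $X$. Fix $v_0\in T'$ and let $c=P_Ev_0$. For $z\in\mathbb R^m$, put
$$
\Psi(z)=\inf_{v\in T'}\big\{\|z+GP_E^\perp v\|^2+\varphi(v)\big\}.
$$
On $T'$ we have $\|XP_Ev-Xc\|\le\|X\|_F/d$. Also $\mathbb E\|X\|_F^2=d$, $\mathbb E\|Xc\|^2\le1$ and $\mathbb E\|G\|^2=O(1)$. By Cauchy–Schwarz,
$$
\mathbb E|Z_{\tilde x}(T')-\Psi(Xc)|=O(d^{-1/2}).
$$
The law of $G$ is invariant under rotations on the left. Hence $\mathbb E_G\Psi(z)=\psi(\|z\|)$ for a function $\psi$, which satisfies
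$$
|\psi(a)-\psi(b)|\le|a-b|\,(a+b+2\mathbb E\|G\|).
$$

It remains to control $\|Xc\|$. Since $\langle x,c\rangle=\mathbb E[\langle\tilde x,v_0\rangle\mid x]$, Jensen's inequality and (7) give $\mathbb E(\langle x,c\rangle^2-L)_+\le\tau(L)+o(1)$. Truncating the summands of $\|Xc\|^2$ at $L$, we obtain
$$
\mathbb E(\|Xc\|-\|c\|)^2\le\mathbb E\big|\|Xc\|^2-\|c\|^2\big|\le L/\sqrt m+2\tau(L)+o(1).
$$
As $L$ is arbitrary, the left side tends to zero. Therefore $\mathbb EZ_{\tilde x}(T')=\psi(\|c\|)+o(1)$.

The same computation, with the same $E$ and $c$, applies when $x$ is replaced by a standard Gaussian vector. The hybrid is then itself standard Gaussian, and $\psi$ is unchanged. This proves (8).

**Step 2: combining the cells.** Fix $L$. By (6) and Lemma 14, $\mathbb EZ_x^L(T')=\mathbb EZ_{\tilde x}^L(T')+o(1)$. Apply Lemma 12 to $\tilde x$ and to $g$, and use (7) and (8). This gives
$$
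|\mathbb EZ_x^L(T')-\mathbb EZ_g^L(T')|\le2\tau(L)+o(1),
$$
uniformly over the cells. There are $e^{o(m)}$ cells, so Lemma 13, applied to $x$ and to $g$, yields
$$
\mathbb E|Z_x^L(T)-\mathbb EZ_g^L(T)|\le2\tau(L)+o(1).\tag{9}
$$
By Lemma 12 again, $\mathbb E|Z_x-\mathbb EZ_g|\le4\tau(L)+o(1)$. Letting $L\to\infty$ proves (G1).

For (G2), choose $L$ with $3\tau(L)<\epsilon/2$. By (9) and Lemma 12, $\mathbb EZ_x^L\ge\mathbb EZ_g-\epsilon/2$ for large $d$. Since $Z_x\ge Z_x^L$, the bounded differences inequality gives
$$
\Pr(Z_x\le\mathbb EZ_g-\epsilon)\le\exp\big(-m\epsilon^2/(2L^2)\big).\qquad∎
$$

### C.2 Proof of Theorem 7

Assume statement 1. Let $V_1,\dots,V_k\in\Theta$ lie in one cell. For fixed $a_1,\dots,a_k$, put $w=\sum_jV_ja_j$ and $w_1=V_1\sum_ja_j$. By (6) and the assumption,
$$
\chi_x(P_Ew_1)=e^{\|P_E^\perp w_1\|^2/2}\chi_x(w_1)+o(1)=e^{-\|P_Ew_1\|^2/2}+o(1).
$$
We have $\|P_Ew-P_Ew_1\|=O(1/d)$, and $\chi_x$ is 1-Lipschitz. Applying (6) to $w$ therefore gives $\chi_x(w)=e^{-\|w\|^2/2}+o(1)$.

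Lemma 14 now compares $x$ directly with $g$ on each cell. Lemma 13 then gives $\mathbb E|Z_x^L-\mathbb EZ_g^L|\to0$ for each fixed $L$.

To remove the truncation, argue as for (7). For every column $v$ of every $V\in\Theta$, we get $\mathbb E(\langle x,v\rangle^2-L)_+\le\mathbb E(g_1^2-L)_++o(1)$. Since $\ell$ grows at most quadratically, the error in Lemma 12 vanishes as $d\to\infty$ and then $L\to\infty$. This proves statement 2.

Conversely, take the losses $1+\cos\langle a,\cdot\rangle$ and $1+\sin\langle a,\cdot\rangle$. Let $\varphi$ equal $0$ at a given $V$ and $2$ elsewhere. The infimum is then attained at $V$, and statement 2 reduces to statement 1. ∎

## D Necessity of the conditions

We complete the proof of Theorem 3.

### D.1 Statement 1 implies statement 3

**Condition 1.** Suppose that it fails. Along a subsequence there are unit vectors $v$, levels $L\to\infty$ and a fixed $\epsilon\in(0,1/3)$ such that $\xi=\langle x,v\rangle$ satisfies $\mathbb E[\xi^2\mathbf 1_{\xi^2>L}]\ge3\epsilon$.

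The event that $\xi_i^2\le L$ for all rows has probability at least $(1-1/L)^m=e^{-o(m)}$. Conditioned on it, $\|Xv\|^2$ has mean at most $1-2\epsilon$ for large $d$. By Markov's inequality, $\|Xv\|^2\le1-\epsilon$ with conditional probability at least $\epsilon$. This contradicts (G2) for $T=\{v\}$.

**Inversion bias.** Let $O$ be as in Definition 2 and put $W=O^\top X^\top XO$. For a Gaussian sketch,
$$
\mathbb E\lambda_{\min}(W)\ge(1-\sqrt{k/m})^2>0.08.
$$
Apply (G1) to the unit sphere of the range of $O$. It shows that $\mathcal E=\{\lambda_{\min}(W)\ge c_0\}$, with $c_0=1/20$, has probability $1-o(1)$.

On $\mathcal E$, for any unit vector $u\in\mathbb R^k$,
$$
\min_{\|a\|\le1}\big\{a^\top Wa-2c_0\langle u,a\rangle\big\}=-c_0^2\,u^\top W^{-1}u.
$$
For a Gaussian sketch, $m/(u^\top W^{-1}u)$ is chi-squared with $m-k+1$ degrees of freedom. Property (G1) holds for $x$ by assumption, and for $g$ by Appendix C. Hence $u^\top W^{-1}u-m/(m-k)\to0$ in probability for our sketch as well, uniformly in $O$ and $u$. The quantity is bounded on $\mathcal E$, so its conditional expectation also tends to zero. ∎

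### D.2 Statement 3 implies statement 2

Fix $O$ as in Definition 2. Put $\kappa=k/m\le1/2$ and $y_i=O^\top x_i$, and let
$$
W=\frac1m\sum_iy_iy_i^\top,\qquad W_1=W-\frac1my_1y_1^\top.
$$
On $\mathcal E$ we have $\lambda_{\min}(W)\ge1/(2C)$. If $e$ is a unit bottom eigenvector of $W_1$, chosen independently of $y_1$, then
$$
\lambda_{\min}(W)\le\lambda_{\min}(W_1)+\langle y_1,e\rangle^2/m.
$$
The last term has mean $1/m$. So $\mathcal E_1=\{\lambda_{\min}(W_1)\ge1/(4C)\}$ has probability $1-o(1)$.

Let $M=W_1^{-1}$ on $\mathcal E_1$ and $M=0$ otherwise. This matrix is bounded and independent of $y_1$. On $\mathcal E\cap\mathcal E_1$, the difference $M-W^{-1}$ has rank at most one and bounded norm. Definition 2 therefore implies
$$
\|\mathbb EM-(1-\kappa)^{-1}I\|_*=o(m).\tag{10}
$$

Set $q=y_1^\top My_1/m$ and $a=\kappa/(1-\kappa)$. By (10), $\mathbb Eq=a+o(1)$. On $\mathcal E_1$, the Sherman–Morrison formula identifies $q/(1+q)$ as the first leverage score of $XO$. The scores are exchangeable, lie in $[0,1]$, and sum to $k$ on $\mathcal E$. Thus
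$$
\mathbb E\frac q{1+q}=\kappa+o(1)=\frac a{1+a}+o(1).
$$
Taking expectations in the identity
$$
\frac q{1+q}=\frac a{1+a}+\frac{q-a}{(1+a)^2}-\frac{(q-a)^2}{(1+a)^2(1+q)}
$$
gives $\mathbb E[(q-a)^2/(1+q)]\to0$. By Cauchy–Schwarz, $\mathbb E|q-a|\to0$.

Conditioning on $y_1$ and using Jensen's inequality, we get $\mathbb E|y_1^\top(\mathbb EM)y_1/m-a|\to0$. For symmetric $D$ we have $\mathbb E|y_1^\top Dy_1|\le\|D\|_*$. Together with (10), this yields
$$
\mathbb E|x^\top Px-\operatorname{tr}P|=o(d),\tag{11}
$$
uniformly over orthogonal projections $P$ of rank at most $m/2$.

Every projection is a sum of $O(1)$ such projections, so (11) holds for all of them. Finally, a symmetric $B$ with $\|B\|\le1$ is an average of differences of its spectral projections:
$$
B=\int_0^1(\mathbf 1_{B>t}-\mathbf 1_{B<-t})\,dt.
$$
Condition 2 follows. ∎

## E Large sketches: proof of Theorem 6

Put $\rho=\sqrt{d/m}\to0$. The cells of Theorem 8 and the estimate (6) do not depend on $m$.

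### E.1 Finite sets

First suppose that $\log|T|\le Dd$ for a fixed $D$. Let $\Lambda=\rho^{-1/(1+\eta/4)}$, so that $\Lambda\to\infty$ and $\rho\Lambda\to0$. The moment assumption gives
$$
\sup_{v\in\mathbb B}\mathbb E(\langle x,v\rangle^2-\Lambda)_+=O(\Lambda^{-1-\eta/2})=o(\rho),\tag{12}
$$
and the same holds for $g$. By Lemma 12, we may use the truncated loss $\zeta_v=\langle x,v\rangle^2\wedge\Lambda$.

**Concentration.** Let $Z$ be the truncated value on a subset of $T$. Let $Z_{-i}$ be the value with the $i$th summand deleted, and let $v_{-i}$ be its minimizer. Then
$$
0\le Z-Z_{-i}\le(\langle x_i,v_{-i}\rangle^2\wedge\Lambda)/m.
$$
The Doob martingale of $Z$ thus has increments bounded by $\Lambda/m$, with conditional variances $O(m^{-2})$. Using $e^s\le1+s+s^2$ for $|s|\le1$, we obtain
$$
\mathbb Ee^{t(Z-\mathbb EZ)}\le e^{O(t^2/m)}\qquad\text{for }|t|\le m/\Lambda.
$$
With $N=e^{o(d)}$ cells, the choice $t=\sqrt{m\log(2N)}\le m\rho$ is allowed for large $d$. The expected largest deviation over the cells is then $O(\sqrt{\log(2N)/m})=o(\rho)$. It remains to compare expectations on one cell.

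**Replacement.** Fix $\beta>0$, and use the soft minimum from Lemma 14 with parameter $\vartheta=\beta\rho$. It differs from the minimum by at most $Dd/(\vartheta m)=D\rho/\beta$. For large $d$ we have $\vartheta\Lambda\le1$. Taylor's theorem then gives, for any probability measure $\pi$ on the cell,
$$
-\frac1\vartheta\log\int e^{-\vartheta\zeta_v}d\pi
=\int\zeta_v\,d\pi-\frac\vartheta4\iint(\zeta_v-\zeta_{v'})^2\,d\pi\,d\pi+O\Big(\vartheta^2\int\zeta_v^3\,d\pi\Big).\tag{13}
$$
Adding a row changes the soft minimum by $1/m$ times this expression. By (12), $\mathbb E\zeta_v=\|v\|^2+o(\rho)$. The remainder has mean $O(\vartheta^2\Lambda)=o(\rho)$.

For the middle term, let $u=P_E^\perp v$ and $u'=P_E^\perp v'$. The moment assumption lets us remove the truncation and extend (F) to polynomials of degree four. Using (6) and $\|P_E(v-v')\|\le1/d$, we find
$$
\begin{aligned}
\mathbb E(\zeta_v-\zeta_{v'})^2&=\mathbb E\langle\tilde x,v-v'\rangle^2\langle\tilde x,v+v'\rangle^2+o(1)\\
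&=\|u-u'\|^2\|P_E(v+v')\|^2+\mathbb E\langle g,u-u'\rangle^2\langle g,u+u'\rangle^2+o(1).
\end{aligned}
$$
The cross term vanishes because it is odd in $g$. The same formula holds for a Gaussian row.

The expectations of (13) for $x$ and for $g$ therefore differ by $o(\rho)$, uniformly in $\pi$. Replacing all $m$ rows changes the expected minimum by at most $2D\rho/\beta+o(\rho)$. Letting $\beta\to\infty$ proves the theorem for finite $T$. By scaling, it also holds for such sets inside $2\mathbb B$.

### E.2 General sets

Let $Y=X^\top X-I$ and $\phi(v)=\varphi(v)+\|v\|^2$, so that $Z_x=\inf_T\{v^\top Yv+\phi(v)\}$. We have no useful bound on $\|Y\|$, so we use different discretizations for the upper and lower bounds. Fix $\epsilon\in(0,1)$.

Choose $T_1\subset T$ of size at most $(C/\epsilon)^d$ such that each $v\in T$ has some $v'\in T_1$ with $\|v-v'\|\le\epsilon$ and $\phi(v')\le\phi(v)+\epsilon\rho$. The resulting value $Z_x^{(1)}$ is at least $Z_x$.

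Let $T_2$ be the set of points of $(\epsilon/\sqrt d)\mathbb Z^d$ that lie within $\epsilon$ of some point of $T$. It also has size at most $(C/\epsilon)^d$. On $T_2$, replace $\phi$ by
$$
\phi_2(v')=\inf\{\phi(v):v\in T,\ \|v-v'\|\le\epsilon\},
$$
and call the value $Z_x^{(2)}$. Given $v\in T$, round its coordinates independently and without bias to neighboring lattice values. The result $v'$ lies in $T_2$ and satisfies $\phi_2(v')\le\phi(v)$. Each of its coordinates has variance at most $1/d$. Averaging $v'^\top Yv'$ over the rounding gives
$$
Z_x^{(2)}-\frac1d\sum_j|Y_{jj}|\ \le\ Z_x\ \le\ Z_x^{(1)}.
$$
Here $\mathbb E|Y_{jj}|=O(m^{-1/2})=o(\rho)$.

By Section E.1, the values $Z_x^{(1)}$ and $Z_x^{(2)}$ are within $o(\rho)$, in $L^1$, of their Gaussian expectations. Since $\mathbb E\|G^\top G-I\|=O(\rho)$,
$$
\mathbb EZ_g^{(1)}\le\mathbb EZ_g+O(\epsilon\rho),\qquad\mathbb EZ_g^{(2)}\ge\mathbb EZ_g-O(\epsilon\rho).
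$$
Hence $\mathbb E|Z_x-\mathbb EZ_g|\le O(\epsilon\rho)+o(\rho)$. Let $\epsilon\to0$. ∎

## F Examples and consequences

### F.1 Proof of Proposition 4

**(a)** Both families satisfy the Restricted Bai–Silverstein condition with $\alpha=O(1)$ [DLDM21, Section 4 and Appendix C.2]. This gives Conditions 1 and 2. The moment bound is immediate for dense sub-gaussian sketches.

A LESS row samples $d$ indices $s_1,\dots,s_d$ independently, with probabilities $p_i$ of order $\|U^\top e_i\|^2/d$. Given these indices, $\langle x,v\rangle$ is sub-gaussian with variance proxy of order
$$
\sum_{t=1}^d\frac{(Uv)_{s_t}^2}{d\,p_{s_t}}.
$$
The summands are independent, non-negative and $O(1)$, and their total mean is at most one. So every moment of the sum is bounded.

**(b)** Borell's lemma gives the moment bounds, and hence Condition 1. As in Section D.2, Condition 2 reduces to (11). A rank $k$ projection of $x$ is isotropic and log-concave in its range. By the thin-shell theorem [Kla07], $\|Px\|^2/k\to1$ in probability as $k\to\infty$, uniformly over such laws. The convergence holds in $L^1$ because the variable is non-negative with mean one. For $k\le\sqrt d$, (11) is trivial.

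**(c)** Hypercontractivity gives the moment bounds. Let $a_j\in\mathbb R^{n_j}$ and $\|B\|\le1$. Given the other factors, $x^\top Bx$ is a quadratic form in $a_j$ whose matrix has norm at most $\prod_{l\ne j}\|a_l\|^2$. Its conditional variance is at most $2n_j\prod_{l\ne j}\|a_l\|^4$. The Efron–Stein inequality gives $\operatorname{Var}(x^\top Bx)=O(\sum_jd^2/n_j)=o(d^2)$.

**(d)** For any $\epsilon\in(0,1)$, write $x=y+z$. Here $y$ has bounded centered i.i.d. coordinates, and $z$ has centered i.i.d. coordinates of variance at most $\epsilon^2$. For $v\in\mathbb B$, the variable $\langle y,v\rangle$ has a bounded fourth moment, and $\mathbb E\langle z,v\rangle^2\le\epsilon^2$. For $\|B\|\le1$, we have $\operatorname{Var}(y^\top By)=O_\epsilon(d)$ and $\mathbb E|x^\top Bx-y^\top By|=O(\epsilon d)$. Both conditions follow as $\epsilon\to0$. ∎

### F.2 Proof of Corollary 10

Gordon's inequality [Gor88] gives $\mathbb E\inf_T\|Gv\|\ge1-1/m-\omega(T)/\sqrt m$. The first claim follows from Jensen's inequality and (G2).

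For the second, the statistical dimension of the cone is at least $\omega(T)^2$. By [ALMT14], a uniformly random subspace of codimension $m$ meets a closed convex cone non-trivially with probability $1-o(1)$ whenever the statistical dimension exceeds $m$ by an amount much larger than $\sqrt d$. Hence $Z_g(T,0)=0$ with probability $1-o(1)$. Applying (G1) to $g$ and then to $x$ gives $Z_x(T,0)\to0$ in probability. ∎

### F.3 Proof of Corollary 11

By strong convexity, the minimizers for two matrices $G$ and $G'$ differ by at most $\|G^\top G-G'^\top G'\|/\lambda$. So $f(\hat v_g)$ is an $O(1)$-Lipschitz function of $G$ on the set $\{\|G\|\le C\}$. For a large constant $C$, this set has probability $1-o(1)$. Gaussian concentration then gives $f(\hat v_g)-\mu\to0$ in probability, where $\mu=\mathbb Ef(\hat v_g)$.

Let $T'=\{v\in T:|f(v)-\mu|\ge2\epsilon\}$, and suppose that it is nonempty. Strong convexity gives $Z_g(T')\ge Z_g(T)+\lambda\epsilon^2$ with probability $1-o(1)$. Apply (G1) to both sets, for $g$ and for $x$. It follows that $Z_x(T')>Z_x(T)$, and hence $\hat v_x\notin T'$, with probability $1-o(1)$.

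Since $|f-\mu|\le2$ on $T$, this proves the first claim. The second follows by taking the supremum over linear functions $f$. ∎
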